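\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\fd}{f^{\dagger}}
\newcommand{\gobs}{g^{\rm obs}}
\newcommand{\sd}{\omega^{\rm SD}}
\newcommand{\omin}{\underline{\omega}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}

\title[Maxisets of the Barzilai--Borwein method]{Convergence rates, converse results,
and maxisets of the Barzilai--Borwein method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
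We prove that the Barzilai--Borwein method, used without line search or safeguards and
stopped by the discrepancy principle, is a regularization method for linear ill-posed
problems in Hilbert spaces. It is of optimal order and does not saturate. A given rate
is attained if and only if the spectral distribution function of the solution decays at
the corresponding speed, which for standard examples means membership in a Besov space.
Optimal rates are also obtained for white noise. For exact data the best of the first
$n$ iterates satisfies the worst case bounds of gradient descent up to absolute
constants, regardless of the dimension and of the spectrum. All results extend to
gradient methods with bounded retards.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T:\X\to\Y$ be a bounded and injective linear operator between real Hilbert spaces.
We wish to recover $\fd\in\X$ from data
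\[
\gobs=T\fd+\xi,
\]
where either $\xi\in\Y$ with $\|\xi\|\le\delta$, or $\xi=\varepsilon W$ with a Gaussian
white noise $W$. Gradient methods for the least squares functional have the form
\begin{equation}\label{eq:iteration}
f_0=0,\qquad f_{k+1}=f_k+\omega_kz_k,\qquad z_k:=T^*r_k,\qquad r_k:=\gobs-Tf_k .
\end{equation}
(Other initial guesses and non-injective operators reduce to this setting by a shift
and by restriction to $N(T)^\perp$.) Exact line search leads to the steepest descent
step $\sd_k:=\|z_k\|^2/\|Tz_k\|^2$. In 1988 Barzilai and Borwein \cite{BB} proposed to
compute the step from the \emph{previous} gradient:
\begin{equation}\label{eq:BB}
\omega_k=\sd_{k-1}\qquad\text{or}\qquad
\omega_k=\frac{\|Tz_{k-1}\|^2}{\|T^*Tz_{k-1}\|^2}.
\end{equation}
These rules are as cheap as steepest descent and usually much faster, and they have
become standard in large scale optimization and imaging. Their analysis is hampered by
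the absence of any monotonicity. Both the error and the residual can grow by an
arbitrarily large factor within two steps (Example~\ref{ex:sharp}).

We study the following two questions:
\begin{itemize}
\item Does early stopping turn the Barzilai--Borwein method into a regularization
method, and if so, for which $\fd$ does it achieve a prescribed rate of convergence?
\item How many steps does the method need, if the bound must not depend on the dimension
and the spectrum of $T^*T$ may accumulate at $0$?
\end{itemize}

For Landweber iteration and for conjugate gradients, order optimality under the
discrepancy principle is classical \cite{EHN,Nem}. For the rules \eqref{eq:BB} and their
relatives, regularizing effects have been studied in discretized problems, mainly by
experiments and in terms of filter factors \cite{ADHS,CPPZ,DSL}. Wang and Ma \cite{WM}
discuss the stopping of a projected variant. To our knowledge the first question has
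remained open in infinite dimensions, and no error bound in terms of $\delta$ is
available. We show that the discrepancy principle always terminates, and that the
resulting error is at most a constant times the best error bound for iterated Tikhonov
regularization of any fixed order (Theorem~\ref{thm:oracle}). We also determine the
\emph{maxisets}, that is, the exact sets of solutions for which a given rate holds
(Theorem~\ref{thm:converse}).

As to the second question, Raydan \cite{Ray} proved convergence for positive definite
matrices, and Dai and Liao \cite{DL} showed that it is R-linear. Longer delays are
treated in \cite{FMMR,Dai}. Li and Sun \cite{LS} obtained the convergence factor
$1-1/\chi$, where $\chi$ is the condition number, with a prefactor generated by a
recursion over the eigenvalues. Azmi and Kunisch \cite{AK} proved R-linear convergence
for boundedly invertible operators in Hilbert spaces. All these results require a
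spectrum bounded away from $0$. The bounds independent of $\chi$ that we know of concern
modified step sizes, as in \cite{ZMY}. For the original method we prove
\[
\min_{k\le n}\|r_k\|^2\le C\,\frac{\|T\|^2\|\fd\|^2}{n}
\qquad\text{and}\qquad
\min_{k\le n}\|z_k\|\le Ce^{-cn/\chi}\|z_0\|
\]
for exact data, with absolute constants $c,C>0$ (Theorems~\ref{thm:bias} and
\ref{thm:wellposed}). Up to these constants both bounds are sharp. Taking for $T$ the
square root of the Hessian, they apply to every convex quadratic functional that has
a minimizer.

Our approach follows Hohage and Weidling \cite{HW}. They split $\X$ along a family of
subspaces, use the smoothness of $\fd$ on one part and a stability estimate on the
other, and show that for spectral subspaces this loses nothing. In particular,
convergence rates of linear methods are equivalent to the decay of the spectral
distribution function, a criterion going back to Neubauer \cite{Neu}. This point of view
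suits the rules \eqref{eq:BB}. Their residual polynomials are not uniformly bounded, so
a source representation of the error cannot be carried along the iteration. A bound on
the spectral distribution function at small spectral values can. Moreover, every step
length \emph{certifies} a stability estimate: a step $\omega$ can only occur if, shortly
before, the part of the residual above $1/\omega$ was controlled by the part below. The
new work consists in turning these certificates into a bound on the stopping time with
no loss in the condition number.

Section~\ref{sec:strategy} contains this argument. Sections~\ref{sec:exact},
\ref{sec:det} and \ref{sec:white} apply it to exact data, deterministic noise and white
noise. In Section~\ref{sec:examples} the maxisets are identified for two classes of
inverse problems, and Section~\ref{sec:conclusions} lists what remains open.

\section{A general strategy for bounding stopping times}\label{sec:strategy}

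We write $A:=T^*T$, $E_\lambda:=1_{[0,\lambda]}(A)$ and $x\vee y:=\max(x,y)$. Progress of
the iteration is measured by the artificial time
\[
t_k:=\omega_0+\dots+\omega_{k-1},\qquad t_0:=0 .
\]
Only the following property of the step sizes will be used.

\begin{assumption}\label{ass:steps}
There are $D\in\mathbb N_0$ and $\omin>0$ such that for all $k\geq0$
\[
\omin\le\omega_k\le\max\{\sd_j:\ (k-D)\vee0\le j\le k\}.
\]
\end{assumption}

If $z_k=0$ for some $k$, the iterates remain constant from then on, and we put
$\omega_l=\sd_l:=\omin$ for $l\ge k$. Assumption~\ref{ass:steps} is in force throughout
the paper. It holds with $\omin=\|T\|^{-2}$ for the following methods, provided that
$\|T\|^{-2}\le\omega_0\le\sd_0$.
\begin{itemize}
\item \emph{Barzilai--Borwein methods:} Both rules \eqref{eq:BB} are covered with $D=1$,
since the second step is at most the first by the Cauchy--Schwarz inequality.
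\item \emph{Adaptive variants:} One may switch between the two rules in any way, average
them, or take the minimum of several recent steps, as in \cite{ZGD,FZZ}.
\item \emph{Gradient methods with retards \cite{FMMR}:} Here
$\omega_k=\langle z_j,A^\rho z_j\rangle/\langle z_j,A^{\rho+1}z_j\rangle$ with $\rho\ge0$
and $k-D\le j\le k$. This includes cyclic methods, which reuse a step a fixed number of
times.
\end{itemize}

We treat gradients and residuals simultaneously. In the \emph{case $q=0$} let $\mu_k$ be
the spectral measure of $z_k$ with respect to $T^*T$, so that
$\mu_k([0,\lambda])=\|E_\lambda z_k\|^2$. In the \emph{case $q=1$}, which requires
$\xi\in\Y$, let $\mu_k$ be the spectral measure of $r_k$ with respect to $TT^*$. The
total mass $|\mu_k|$ equals $\|z_k\|^2$ and $\|r_k\|^2$, respectively. In both cases
\[
\dd\mu_{k+1}(\lambda)=(1-\omega_k\lambda)^2\dd\mu_k(\lambda),\qquad
\|z_k\|^2=\int\lambda^q\dd\mu_k,\qquad \|Tz_k\|^2=\int\lambda^{q+1}\dd\mu_k .
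\]
Hence for every $k$ there is an index $j(k)$ with $(k-D)\vee0\le j(k)\le k$ and
\begin{equation}\label{eq:certificate}
\int(\omega_k\lambda-1)\,\lambda^q\dd\mu_{j(k)}(\lambda)\le0 .
\end{equation}

\begin{theorem}\label{thm:strategy}
Let $p,\alpha,\epsilon>0$ and suppose that
\begin{equation}\label{eq:smoothness}
\mu_0([0,\lambda])\le\epsilon^2\,(1\vee\lambda/\alpha)^p\qquad\text{for all }\lambda>0 .
\end{equation}
Let $\tau>1$ if $q=1$, and $\tau\ge5$ if $q=0$. Then
$k_*:=\min\{k:|\mu_k|\le\tau^2\epsilon^2\}$ is finite, and
\[
t_{k_*}\le C/\alpha
\]
with a constant $C\ge1$ depending only on $D$, $p$ and $\tau$.
\end{theorem}

Conditions \eqref{eq:smoothness} and \eqref{eq:certificate} play the roles of the
smoothness and the stability criterion in \cite[Thm.~2.1]{HW}. The conclusion says that
the iteration reaches the tolerance, up to a constant factor, as early as the gradient
flow is guaranteed to do under \eqref{eq:smoothness}. It makes no claim about the
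iterates before or after $k_*$.

We need two lemmas. The first one deals with the part of the spectrum above a threshold,
which we normalize to $1$. Its part (i) uses an induction over spectral bands, an idea
from \cite{Ray,DL,AK}, here arranged so that the loss is only polynomial. Part (ii)
removes this loss at a well chosen index. The choice is in the spirit of Ekeland's
variational principle.

\begin{lemma}\label{lem:core}
Let $n\ge1$ and $\omega_0,\dots,\omega_{n-1}\in(0,1]$. Let $\nu_0,\dots,\nu_n$ be finite
measures on $[1,\infty)$ with $\dd\nu_{k+1}=(1-\omega_k\lambda)^2\dd\nu_k$. Suppose that
for each $k$ with $D\le k<n$ there is $j(k)\in\{k-D,\dots,k\}$ with
\begin{equation}\label{eq:dominance}
|\nu_{j(k)}|\le10\,\nu_{j(k)}\Big(\Big[1,\frac{5}{4\omega_k}\Big]\Big).
\end{equation}
Then, with $N:=3\cdot2^{D+2}+13$ and a constant $C_1\ge1$ depending only on $D$,
\begin{enumerate}
\item[(i)] $\nu_k([1,x])\le x^N|\nu_0|$ for all $x\ge1$ and $0\le k\le n$;
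\item[(ii)] $\min_{0\le k<n}|\nu_k|\le C_1e^{-t_n/576}\,|\nu_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|\nu_0|=1$. Given $x\ge1$, call an index $l$ \emph{$x$-long} if
$\omega_lx>3/2$. For $\lambda\in[1,x]$ we have
\begin{equation}\label{eq:factors}
(1-\omega_l\lambda)^2\le
\begin{cases}
(\omega_lx)^2&\text{if $l$ is $x$-long},\\
e^{-\omega_l\lambda/2}&\text{otherwise}.
\end{cases}
\end{equation}

\emph{(i):} If no $l<k$ is $x$-long, then $\nu_k([1,x])\le1$. This settles all
$x\le3/2$. By induction on the least $m$ with $x\le\frac32(\frac65)^m$ we may now assume
that (i) holds, for all indices, with $x$ replaced by any $y\in[1,\frac56x]$.

Among the $x$-long indices below $k$ choose $i$ such that $2^i\log(\omega_ix)$ is
maximal. Then $\log(\omega_lx)\le2^{i-l}\log(\omega_ix)$ for every $x$-long $l<k$. Put
$j:=j(i)$ if $i\ge D$, and $j:=0$ otherwise. In both cases $i-D\le j\le i$. As
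$\sum_{l\ge i-D}2^{i-l}=2^{D+1}$, it follows from \eqref{eq:factors} that
\[
\nu_k([1,x])\le(\omega_ix)^{2^{D+2}}|\nu_j| .
\]
The number $y:=5/(4\omega_i)$ lies in $[1,\frac56x]$. Therefore $|\nu_j|\le10y^N$, by
\eqref{eq:dominance} and the induction hypothesis if $i\ge D$, and trivially if $i<D$.
Since $x/y\ge6/5$, we have $\omega_ix=\frac54\,x/y\le(x/y)^3$ and $10\le(x/y)^{13}$.
Altogether $\nu_k([1,x])\le(x/y)^Ny^N=x^N$.

\emph{(ii):} Put $S:=t_n/3$. If $S\le36(D+1)$, the claim holds with $k=0$ for large
$C_1$. Otherwise choose $k\in\{0,\dots,n-1\}$ such that
\begin{equation}\label{eq:selection}
t_k+S\sqrt{\omega_k}\quad\text{is maximal}.
\end{equation}
Comparison with the index $n-1$ gives $t_k\ge t_{n-1}-S\ge2S-1\ge S$. In particular
$k\ge t_k>D$, so $j:=j(k)$ is defined. Let $X:=5/(4\omega_k)$ and fix $x\in[1,X]$. Let
$m\in\{0,\dots,k\}$ be minimal such that no $l$ with $m\le l<k$ is $x$-long. We claim that
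\begin{equation}\label{eq:quiet}
t_k-t_m\ge\Big(\frac S{12}-1\Big)x^{-1/2}.
\end{equation}
For $m=0$ this follows from $t_k\ge S$. For $m\ge1$ the index $i:=m-1$ is $x$-long, so
$\omega_i>\frac3{2x}\ge\frac65\omega_k$. By \eqref{eq:selection} and
$1-\sqrt{5/6}>1/12$,
\[
t_k-t_m=t_k-t_i-\omega_i\ge S\big(\sqrt{\omega_i}-\sqrt{\omega_k}\big)-\omega_i
\ge\Big(\frac S{12}-1\Big)\sqrt{\omega_i},
\]
and \eqref{eq:quiet} follows from $\omega_i\ge1/x$.

Each step $\omega_l$ with $m\le l<k$ is at most $\frac3{2x}\le\frac32x^{-1/2}$, and
$\frac S{12}-1-\frac32D\ge\frac S{24}$. Thus \eqref{eq:quiet} shows that there are more
than $D$ such steps. Hence $j\ge m$, and $t_j-t_m\ge\frac S{24}x^{-1/2}$. Applying
\eqref{eq:factors} from $m$ to $j$, and part (i) at $m$, we obtain
\[
\nu_j\big([1\vee x/2,\,x]\big)\le e^{-x(t_j-t_m)/4}\,\nu_m([1,x])
\le x^Ne^{-S\sqrt x/96}.
\]
The intervals belonging to the numbers $x=2^{-l}X\ge1$, $l\in\mathbb N_0$, cover
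$[1,X]$, and each interval $[2^u,2^{u+1})$ contains at most one of these numbers. Using
\eqref{eq:dominance} and $S\sqrt x\ge(S+\sqrt x)/2$, we conclude that
\[
|\nu_j|\le10\,e^{-S/192}\sum_{u=0}^\infty2^{(u+1)N}\exp\big(-2^{u/2}/192\big).
\]
The series converges and depends only on $D$, and $j\le k<n$.
\end{proof}

The second lemma splits the spectrum at a threshold $\ell>0$. The lower part enters
through
\[
L(\ell):=\int_{[0,\ell]}(\lambda/\ell)^q\dd\mu_0(\lambda)\le\mu_0([0,\ell]).
\]

\begin{lemma}\label{lem:splitting}
Let $\ell,\eta>0$ with $\eta^2\ge16L(\ell)$, and suppose that
\[
|\mu_k|>\mu_0([0,\ell])+\eta^2\qquad\text{for all }k<n .
\]
Then for all $m<n$
\[
t_n-t_m\le\frac{1152}{\ell}\,\log\frac{C_1|\mu_m|}{\eta^2}.
\]
\end{lemma}

\begin{proof}
Put $H_k:=\mu_k((\ell,\infty))$. We first show by induction that $\mu_k\le\mu_0$ on
$[0,\ell]$ for all $k\le n$. Suppose that this holds up to some $k<n$. Then $H_i>\eta^2$
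for all $i\le k$. With $j:=j(k)$ and $y:=1/\omega_k$, inequality \eqref{eq:certificate}
yields
\begin{equation}\label{eq:balance}
\int_{(y,\infty)}(\lambda-y)\lambda^q\dd\mu_j
\le y\int_{[0,y]}\lambda^q\dd\mu_j
\le y\Big(\ell^qL(\ell)+y^q\mu_j((\ell,y])\Big).
\end{equation}
If $y\le\ell/2$, the left hand side is at least $\frac12\ell^{q+1}H_j$ and the right hand
side is at most $\frac12\ell^{q+1}L(\ell)$. This contradicts $H_j>16L(\ell)$. Hence
$\omega_k<2/\ell$. So $|1-\omega_k\lambda|\le1$ on $[0,\ell]$, which completes the
induction.

Now let $k<n$ be arbitrary and keep the notation. The left hand side of
\eqref{eq:balance} is at least $\frac14y^{q+1}\mu_j((\frac54y,\infty))$, and $\ell/y<2$.
Therefore
\[
H_j\le\mu_j\big((\ell,\tfrac54y]\big)+4\mu_j((\ell,y])+8L(\ell)
\le5\mu_j\big((\ell,\tfrac54y]\big)+\tfrac12H_j ,
\]
that is, $H_j\le10\,\mu_j((\ell,\frac54y])$. Restrict $\mu_m,\dots,\mu_n$ to
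$(\ell,\infty)$, and replace $\lambda$ by $2\lambda/\ell$ and $\omega_k$ by
$\omega_k\ell/2$. The resulting sequence satisfies the hypotheses of
Lemma~\ref{lem:core}, because $j(k)\ge m$ for $k\ge m+D$. Part (ii) of that lemma gives
\[
\eta^2<\min_{m\le k<n}H_k\le C_1e^{-\ell(t_n-t_m)/1152}\,|\mu_m| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strategy}]
For $i\in\mathbb N_0$ put $\ell_i:=2^i\alpha$ and $\epsilon_i^2:=2^{ip}\epsilon^2$, and let
$n_i$ be the first index with $|\mu_{n_i}|\le17\epsilon_i^2$. By \eqref{eq:smoothness} we
have $L(\ell_i)\le\mu_0([0,\ell_i])\le\epsilon_i^2$. So Lemma~\ref{lem:splitting} applies
with $\ell=\ell_i$, $\eta^2=16\epsilon_i^2$ and every finite $n\le n_i$. Taking $m=0$ and
recalling that $t_n\ge n\omin$, we see that $n_i$ is finite. Clearly $n_{i+1}\le n_i$, and
$n_i=0$ for large $i$. Taking $n=n_i$ and $m=n_{i+1}$ whenever these indices differ, we
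obtain
\begin{equation}\label{eq:levels}
t_{n_0}=\sum_{i\ge0}\big(t_{n_i}-t_{n_{i+1}}\big)
\le\sum_{i\ge0}\frac{1152}{2^i\alpha}\log\big(2^{p+1}C_1\big)
=\frac{2304}{\alpha}\log\big(2^{p+1}C_1\big).
\end{equation}
If $\tau^2\ge17$, then $k_*\le n_0$, and the proof is complete.

There remains the case $q=1$ and $\gamma:=\tau^2-1\in(0,16)$. By Fubini's theorem,
\[
\int_0^\alpha L(\ell)\,\frac{\mathrm d\ell}{\ell}
=\int_{(0,\alpha]}\lambda\int_\lambda^\alpha\frac{\mathrm d\ell}{\ell^2}\dd\mu_0(\lambda)
\le\epsilon^2 .
\]
Hence there is $\ell\in[e^{-17/\gamma}\alpha,\alpha]$ with
$16L(\ell)\le\gamma\epsilon^2$. Lemma~\ref{lem:splitting} applies with this $\ell$, with
$\eta^2=\gamma\epsilon^2$, and with every finite $n\le k_*$. As before, $k_*$ is finite.
If $k_*>n_0$, the choice $m=n_0$ gives
\[
t_{k_*}-t_{n_0}\le\frac{1152\,e^{17/\gamma}}{\alpha}\log\frac{17C_1}{\gamma}.
\]
Together with \eqref{eq:levels} this proves the theorem.
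\end{proof}

\section{Convergence rates for exact data}\label{sec:exact}

For $p>0$ we measure the smoothness of $\fd$ at the scale $\alpha>0$ by
\[
\beta_p(\alpha):=\sup_{\lambda>0}\frac{\|E_\lambda\fd\|}{(1\vee\lambda/\alpha)^p}.
\]
It is immediate that $\|E_\alpha\fd\|\le\beta_p(\alpha)\le\|\fd\|$ and
$\beta_p(r\alpha)\le r^p\beta_p(\alpha)$ for $r\ge1$. Moreover,
\begin{equation}\label{eq:iterTikh}
\beta_p(\alpha)\le2^p\,\big\|(I+A/\alpha)^{-p}\fd\big\| .
\end{equation}
The norm on the right is the bias of $p$-times iterated Tikhonov regularization. It
tends to $0$ as $\alpha\to0$, since $T$ is injective.

The following error splitting is the one used for conjugate gradients in \cite{Nem,EHN}.

\begin{lemma}\label{lem:error}
Let $t>0$ and $t\ge t_k$. Then
\begin{equation}\label{eq:low}
\|E_{1/t}(f_k-\fd)\|\le\|E_{1/t}\fd\|+t\,\|E_{1/t}T^*\xi\| .
\end{equation}
If $\xi\in\Y$ and $\|\xi\|\le\delta$, then
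\begin{equation}\label{eq:error}
\|f_k-\fd\|\le\|E_{1/t}\fd\|+\sqrt t\,\big(2\delta+\|r_k\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $R(\lambda):=\prod_{j<k}(1-\omega_j\lambda)$ and $Q(\lambda):=(1-R(\lambda))/\lambda$.
Then $f_k=Q(A)T^*\gobs$, and hence $f_k-\fd=-R(A)\fd+Q(A)T^*\xi$. On $[0,1/t]$ all factors
of $R$ lie in $[0,1]$, so $0\le R\le1$ and $0\le Q\le t_k$ there. This proves
\eqref{eq:low}. For \eqref{eq:error} we add the bounds
$\|E_{1/t}T^*\xi\|\le\delta/\sqrt t$ and
\[
\|(I-E_{1/t})(f_k-\fd)\|\le\sqrt t\,\|T(f_k-\fd)\|\le\sqrt t\,(\delta+\|r_k\|).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:bias}
Let $\xi=0$, $p>0$ and $n\ge1$, and let $\hat k=\hat k(n)$ minimize $\|r_k\|$ over
$0\le k\le n$. Then
\[
\|f_{\hat k}-\fd\|+\sqrt{t_n}\,\|r_{\hat k}\|\le C\,\beta_p(1/t_n),
\]
where $C$ depends only on $D$ and $p$. In particular, $f_{\hat k(n)}\to\fd$ as
$n\to\infty$ for every $\fd\in\X$, and
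\begin{equation}\label{eq:sublinear}
\min_{k\le n}\|r_k\|^2\le\frac{C'\|\fd\|^2}{\omin\,n}
\end{equation}
with $C'$ depending only on $D$.
\end{theorem}

\begin{proof}
We may assume $\fd\neq0$. Let $C_2$ be the constant of Theorem~\ref{thm:strategy} for
$q=1$, $\tau=2$ and the exponent $2p+1$. Put $\alpha:=C_2/t_n$ and
$\epsilon:=\sqrt\alpha\,\beta_p(\alpha)$. Then
\[
\mu_0([0,\lambda])=\|TE_\lambda\fd\|^2\le\lambda\|E_\lambda\fd\|^2
\le\epsilon^2(1\vee\lambda/\alpha)^{2p+1}.
\]
So there is $k_*$ with $\|r_{k_*}\|\le2\epsilon$ and $t_{k_*}\le t_n$, which means
$k_*\le n$. It follows that
$\sqrt{t_n}\|r_{\hat k}\|\le2\sqrt{C_2}\,\beta_p(\alpha)\le2C_2^{p+1/2}\beta_p(1/t_n)$.
Now apply \eqref{eq:error} with $t=t_n$ and $\delta=0$. The last two claims follow with
$p=1$ from $t_n\ge n\omin$, \eqref{eq:iterTikh} and $\beta_1\le\|\fd\|$.
\end{proof}

For well-posed problems Lemma~\ref{lem:core} also bounds the last iterate.

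\begin{theorem}\label{thm:wellposed}
Suppose that the spectrum of $A$ lies in
$[\lambda_{\min},\lambda_{\max}]\subset(0,\infty)$ and that $\omin=1/\lambda_{\max}$. Put
$\chi:=\lambda_{\max}/\lambda_{\min}$. Then for all $n\ge1$
\[
\min_{k<n}\|z_k\|^2\le C_1e^{-n/(576\chi)}\|z_0\|^2,\qquad
\|z_n\|^2\le C_1\chi^Ne^{-n/(576\chi)}\|z_0\|^2,
\]
where $C_1$ and $N$ are the constants of Lemma~\ref{lem:core}.
\end{theorem}

\begin{proof}
Rescale so that $\lambda_{\min}=1$, and take $q=0$. Then $1/\chi\le\omega_k\le1$. By
\eqref{eq:certificate} and Markov's inequality, at most $4/5$ of the mass of $\mu_{j(k)}$
lies above $5/(4\omega_k)$. Thus \eqref{eq:dominance} holds for $\nu_k=\mu_k$, and
Lemma~\ref{lem:core}(ii) gives the first bound. If the minimum is attained at $m$, the
second bound follows from Lemma~\ref{lem:core}(i), applied to $\mu_m,\dots,\mu_n$ with
$x=\chi$.
\end{proof}

Thus the gradient is reduced by a factor $\eta\in(0,1/2]$ within
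$\mathcal O(\chi\log(1/\eta))$ steps, and it stays below that level after
$\mathcal O(\chi\log(\chi/\eta))$ steps. The implied constants depend only on $D$.

\begin{example}\label{ex:sharp}
Let $A=\operatorname{diag}(1,\lambda)$ with $0<\lambda<1$, let $\xi=0$, and use the first
rule in \eqref{eq:BB} with $\omega_0=\sd_0$.

(a) For $\fd=(\lambda,1)$ all steps equal $2/(1+\lambda)$ (compare \cite{LS}). With
$\varrho:=(1-\lambda)/(1+\lambda)$ we get $\|z_k\|=\varrho^k\|z_0\|$ and
$\|r_k\|^2\ge\lambda\varrho^{2k}$. So the order $n/\chi$ of the exponent in
Theorem~\ref{thm:wellposed} cannot be improved. For $\lambda=1/(2n)$ we have
$\|r_k\|^2\ge1/(18n)$ for all $k\le n$, so \eqref{eq:sublinear} is sharp as well.

(b) For $\fd=(\lambda^{3/2},1)$ we have $\omega_0=\omega_1=(1+\lambda)/(2\lambda)$. The
first component of $\fd-f_2$ is $(1-\lambda)^2/(4\sqrt\lambda)$, which is unbounded as
$\lambda\to0$. Hence Theorem~\ref{thm:bias} fails with $n$ in place of $\hat k$, and a
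positive power of $\chi$ is necessary in the second bound of
Theorem~\ref{thm:wellposed}.
\end{example}

\section{Converse results for deterministic noise}\label{sec:det}

Let $\|\xi\|\le\delta$ with $\delta>0$. We fix any $\tau>1$ and stop by the discrepancy
principle,
\begin{equation}\label{eq:discrepancy}
k_*:=\min\{k\ge0:\|\gobs-Tf_k\|\le\tau\delta\}.
\end{equation}

\begin{theorem}\label{thm:oracle}
The index $k_*$ is finite. For every $p>0$ there is a constant $C$, depending only on
$D$, $p$ and $\tau$, such that
\begin{equation}\label{eq:oracle}
\|f_{k_*}-\fd\|+\delta\sqrt{t_{k_*}}
\le C\inf_{\alpha>0}\Big[\beta_p(\alpha)+\frac{\delta}{\sqrt\alpha}\Big].
\end{equation}
In particular, $\sup_{\|\xi\|\le\delta}\|f_{k_*}-\fd\|\to0$ as $\delta\to0$ for every
$\fd\in\X$.
\end{theorem}

\begin{proof}
If $\fd=0$, then $k_*=0$ and there is nothing to show. Otherwise fix $\alpha>0$ and put
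\[
\beta:=\beta_p(\alpha)>0,\qquad\theta:=\frac{\tau-1}2,\qquad
\ell:=\min\big\{\alpha,(\theta\delta/\beta)^2\big\}.
\]
For $q=1$ we have
\[
\mu_0([0,\lambda])^{1/2}\le\delta+\sqrt\lambda\,\|E_\lambda\fd\|
\le\delta+\sqrt\ell\,\beta\,(1\vee\lambda/\ell)^{p+1/2}
\le(1+\theta)\,\delta\,(1\vee\lambda/\ell)^{p+1/2}.
\]
We apply Theorem~\ref{thm:strategy} with $\ell$ in place of $\alpha$, with
$\epsilon=(1+\theta)\delta$, and with $\tau/(1+\theta)>1$ in place of $\tau$. It shows
that $k_*$ is finite and that $t_{k_*}\le t:=C_3/\ell$ with $C_3=C_3(D,p,\tau)\ge1$. As
$1/t\le\alpha$, inequality \eqref{eq:error} gives
\[
\|f_{k_*}-\fd\|+\delta\sqrt{t_{k_*}}\le\beta+(\tau+3)\sqrt{C_3}\,\frac\delta{\sqrt\ell}.
\]
Since $\delta/\sqrt\ell=(\delta/\sqrt\alpha)\vee(\beta/\theta)$, this proves
\eqref{eq:oracle}. Convergence follows from \eqref{eq:iterTikh} by choosing
$\alpha=\delta$.
\end{proof}

By \eqref{eq:iterTikh}, the right hand side of \eqref{eq:oracle} is at most a multiple
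of the standard error bound for $p$-times iterated Tikhonov regularization with the best
possible parameter. The iteration does not depend on $p$, so there is no saturation at
any finite order.

To describe the maxisets we use the notation of \cite{HW}. An \emph{index function} is a
continuous, strictly increasing function $\kappa:[0,\infty)\to[0,\infty)$ with
$\kappa(0)=0$. For such a function let
\[
\|f\|_{\X^T_\kappa}:=\sup_{\lambda>0}\frac{\|E_\lambda f\|}{\kappa(\lambda)},\qquad
\Theta_\kappa(\lambda):=\sqrt\lambda\,\kappa(\lambda),\qquad
\psi_\kappa(\delta^2):=\kappa\big(\Theta_\kappa^{-1}(\delta)\big)^2,
\]
and let $\X^T_\kappa$ be the space of all $f\in\X$ of finite norm. We assume that for
some $p>0$
\begin{equation}\label{eq:growth}
\kappa(r\lambda)\le r^p\kappa(\lambda)\qquad\text{for all }\lambda>0,\ r\ge1 .
\end{equation}
This covers all H\"older and logarithmic rates, and it implies
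\begin{equation}\label{eq:betakappa}
\beta_p(\alpha)\le\|\fd\|_{\X^T_\kappa}\,\kappa(\alpha).
\end{equation}

\begin{theorem}\label{thm:converse}
Let $\kappa$ be an index function satisfying \eqref{eq:growth}, and let $k_*$ be given by
\eqref{eq:discrepancy}. For $\fd\in\X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\fd\in\X^T_\kappa$.
\item[(ii)] $\sup_{\|\xi\|\le\delta}\|f_{k_*}-\fd\|^2=\mathcal O(\psi_\kappa(\delta^2))$
as $\delta\to0$.
\end{enumerate}
In this case $k_*=\mathcal O(1/\Theta_\kappa^{-1}(\delta))$. If, in addition, $\kappa^2$
is concave and $\lambda\mapsto\kappa(\lambda)^2/\lambda^{1-\vartheta}$ is decreasing for
some $\vartheta\in(0,1)$, then (i) and (ii) are also equivalent to:
\begin{enumerate}
\item[(iii)] For some $K>0$ the variational source condition
\[
2\langle\fd,\fd-f\rangle\le\tfrac12\|f-\fd\|^2+K\psi_\kappa\big(\|Tf-T\fd\|^2\big)
\]
holds for all $f\in\X$.
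\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(i) $\Rightarrow$ (ii):} Insert $\alpha=\Theta_\kappa^{-1}(\delta)$ in
\eqref{eq:oracle}. Then $\delta/\sqrt\alpha=\kappa(\alpha)=\psi_\kappa(\delta^2)^{1/2}$,
and \eqref{eq:betakappa} yields (ii). The same choice gives
$\omin k_*\le t_{k_*}=\mathcal O(1/\alpha)$.

\emph{(ii) $\Rightarrow$ (i):} We adapt the test element from the proof of
\cite[Thm.~3.1]{HW}. Suppose that the error is at most
$B\kappa(\Theta_\kappa^{-1}(\delta))$ for $\delta\le\delta_0$, where $B\ge1$. Let
$\lambda>0$ satisfy $\sqrt\lambda\,\|\fd\|\le\delta_0$ and $y:=\|E_\lambda\fd\|>0$. Choose
$\xi:=-TE_\lambda\fd$ and $\delta:=\sqrt\lambda\,y$, so that $\|\xi\|\le\delta\le\delta_0$.
Then $T^*\gobs=A(I-E_\lambda)\fd$, and hence $E_\lambda f_k=0$ for all $k$. With
$x:=\Theta_\kappa^{-1}(\delta)$ it follows that
\[
y\le\|f_{k_*}-\fd\|\le B\kappa(x),\qquad
\sqrt x\,\kappa(x)=\sqrt\lambda\,y\le B\sqrt\lambda\,\kappa(x).
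\]
Thus $x\le B^2\lambda$, and $y\le B^{1+2p}\kappa(\lambda)$ by \eqref{eq:growth}. For
$\lambda$ bounded away from $0$ it suffices to note that $\|E_\lambda\fd\|\le\|\fd\|$.

\emph{(i) $\Leftrightarrow$ (iii):} Under the additional hypotheses on $\kappa$, this is
the statement of \cite[Thm.~3.1]{HW}.
\end{proof}

\section{Convergence rates for white noise}\label{sec:white}

Now let $T$ be a Hilbert--Schmidt operator and $\xi=\varepsilon W$. The residual is no
longer an element of $\Y$. However, $T^*\xi\in\X$ almost surely, so the iteration is well
defined through $z_k=T^*\gobs-Af_k$. As in \cite{BM} for conjugate gradients, we monitor
a smoothed residual. Here it can simply be the gradient. Let
\[
v(\alpha)^2:=\operatorname{trace}\big((A+\alpha I)^{-2}A\big),
\]
so that $\varepsilon^2v(\alpha)^2$ is the variance of Tikhonov regularization.

\begin{theorem}\label{thm:white}
Let $\kappa$ satisfy \eqref{eq:growth}, and let $\|\fd\|_{\X^T_\kappa}\le\varrho$. For
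$\alpha>0$ put
\[
\rho:=\varrho\,\kappa(\alpha)+4\varepsilon v(\alpha),\qquad
k_*:=\min\{k\ge0:\|z_k\|\le5\alpha\rho\}.
\]
Then with probability at least $1-\exp(-2\alpha v(\alpha)^2)$ we have
\[
\|f_{k_*}-\fd\|\le C\rho\qquad\text{and}\qquad t_{k_*}\le C/\alpha,
\]
where $C$ depends only on $D$ and $p$.
\end{theorem}

\begin{proof}
Let $\zeta:=\|(A+\alpha I)^{-1}T^*\xi\|$. The operator $(A+\alpha I)^{-1}T^*$ has
Hilbert--Schmidt norm $v(\alpha)$ and operator norm at most $1/(2\sqrt\alpha)$. By the
Gaussian concentration inequality, the event $\zeta\le2\varepsilon v(\alpha)$ has
probability at least $1-\exp(-2\alpha v(\alpha)^2)$. We argue on this event. By
\eqref{eq:betakappa} we have $\beta_p(\alpha)+2\zeta\le\rho$, and therefore
\[
\|E_\lambda z_0\|\le\lambda\|E_\lambda\fd\|+(\lambda+\alpha)\zeta
\le\alpha\rho\,(1\vee\lambda/\alpha)^{p+1}.
\]
Theorem~\ref{thm:strategy} with $q=0$, $\epsilon=\alpha\rho$ and $\tau=5$ gives
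$t_{k_*}\le t:=C_4/\alpha$ with $C_4=C_4(D,p)\ge1$. By \eqref{eq:low},
\[
\|E_{1/t}(f_{k_*}-\fd)\|\le\beta_p(\alpha)+(1+C_4)\zeta .
\]
For the complementary part we use the identity $A(f_{k_*}-\fd)=T^*\xi-z_{k_*}$ and find
\[
\|(I-E_{1/t})(f_{k_*}-\fd)\|
\le\zeta\sup_{\lambda>1/t}\frac{\lambda+\alpha}{\lambda}+t\|z_{k_*}\|
\le(1+C_4)\zeta+5C_4\rho .
\]
Adding the two bounds completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

Let $\M$ be a compact, connected, smooth Riemannian manifold of dimension $d$ without
boundary, and let $\X=\Y=L^2(\M)$. For deterministic noise, $k_*$ always denotes the
index \eqref{eq:discrepancy}.

\subsection{Finitely smoothing operators}
This class contains, for instance, invertible elliptic pseudodifferential operators of
negative order.

\begin{theorem}\label{thm:sobolev}
Let $a>0$, and suppose that $T:H^u(\M)\to H^{u+a}(\M)$ is an isomorphism for every
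$u\in\mathbb R$. For $s>0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\fd\in B^s_{2,\infty}(\M)$.
\item[(ii)] $\sup_{\|\xi\|\le\delta}\|f_{k_*}-\fd\|=\mathcal O\big(\delta^{s/(s+a)}\big)$
as $\delta\to0$.
\end{enumerate}
In this case $k_*=\mathcal O(\delta^{-2a/(s+a)})$. If (i) holds and $a>d/2$, then for
white noise the rule of Theorem~\ref{thm:white} with $\kappa(\lambda)=\lambda^{s/(2a)}$
and $\alpha=\varepsilon^{2a/(s+a+d/2)}$ has error
$\mathcal O\big(\varepsilon^{s/(s+a+d/2)}\big)$ with probability tending to $1$.
\end{theorem}

\begin{proof}
Let $\kappa(\lambda)=\lambda^{s/(2a)}$, and let $m>s/(2a)$ be an integer. The range of
$A^m$ is $H^{2am}(\M)$. By the interpolation identities recalled in \cite[\S6]{HW},
\[
\X^T_\kappa=\big(L^2(\M),H^{2am}(\M)\big)_{s/(2am),\infty}=B^s_{2,\infty}(\M).
\]
As $\psi_\kappa(\delta^2)=\delta^{2s/(s+a)}$, the deterministic claims follow from
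Theorem~\ref{thm:converse}. By Weyl's law the $j$-th singular value of $T$ is of order
$j^{-a/d}$. For $a>d/2$ this gives $v(\alpha)^2\asymp\alpha^{-1-d/(2a)}$ as $\alpha\to0$.
So $\alpha v(\alpha)^2\to\infty$, and both terms in $\rho$ are of order
$\varepsilon^{s/(s+a+d/2)}$.
\end{proof}

Both rates are the optimal ones for these classes, see \cite{EHN,BHMR}.

\subsection{Backward heat equation}
Let $T=\exp(\bar t\Delta)$, where $\Delta$ is the Laplace--Beltrami operator and
$\bar t>0$.

\begin{theorem}
For $s>0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\fd\in B^s_{2,\infty}(\M)$.
\item[(ii)] $\sup_{\|\xi\|\le\delta}\|f_{k_*}-\fd\|
=\mathcal O\big((\log\delta^{-1})^{-s/2}\big)$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The index function $\kappa(\lambda)=(\log(e+1/\lambda))^{-s/2}$ satisfies
$\lambda\kappa'(\lambda)\le\frac s2\kappa(\lambda)$, and hence \eqref{eq:growth} with
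$p=s/2$. Furthermore $\psi_\kappa(\delta^2)\asymp(\log\delta^{-1})^{-s}$ as $\delta\to0$.
By \cite[Thm.~6.3]{HW}, applied to $A=\exp(2\bar t\Delta)$, we have
$\X^T_\kappa=B^s_{2,\infty}(\M)$. It remains to invoke Theorem~\ref{thm:converse}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For linear problems the Barzilai--Borwein method needs no safeguard to be a
regularization method of optimal order. With the discrepancy principle its maxisets are
the spaces $\X^T_\kappa$ that \cite{HW} found for linear spectral methods. The proof uses
only that each step is at most one of a bounded number of recent steepest descent steps,
so it covers many of the variants used in practice.

Several points are not settled here. Our constants are large, and we have not tried to
optimize them. The bounds on the number of steps are sharp in the worst case, but they do
not explain the much faster convergence that is usually observed. For ill-posed problems
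with exact data we have proved convergence of the iterates with smallest residual, and we
do not know whether the whole sequence always converges. For white noise the tolerance is
chosen a priori, and we have no converse result. Finally, the excursions of
Example~\ref{ex:sharp}(b) may leave any given neighbourhood of the solution, so that
nonlinear problems will require additional ideas.

\end{document}
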